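\documentclass[tightenlines,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,slashed}
\newcommand{\ep}{\epsilon}
\newcommand{\msb}{\overline{\rm MS}}

\begin{document}

\title{The $W$ boson production cross section at the LHC to all orders in $\alpha_s$ at large $n_f$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the ${\cal O}(\alpha_s^{n+1}n_f^n)$ terms of the fully differential cross section
$pp\to WX\to l\nu X$ for every $n$. The result holds in the $\msb$ scheme, with exact spin
correlations and arbitrary infrared-safe cuts on the leptons. The case $n=3$ is the complete
$C_Fn_f^3$ part of the N$^4$LO correction, one order beyond existing differential
calculations; the other color structures are not computed. We also determine how the cuts
control the growth of these terms. Equal cuts on the lepton transverse momentum and the
missing energy produce a linear renormalon, which the inclusive cross section does not have.
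For a narrow $W$, a lepton cut at $m_W/2$ produces a square-root renormalon. Both residues are
obtained in closed form. Unequal cuts below $m_W/2$ give no renormalon stronger than quadratic.
\end{abstract}

\maketitle

Leptonic decays of $W$ bosons give the LHC some of its largest and cleanest event samples.
They are used to measure the $W$ mass and to constrain parton distributions, and they can serve
as a luminosity monitor. In each application, theory is compared with a cross section defined
by cuts on the charged lepton and the missing energy, and the accuracy sought is one percent or
better. A prediction must therefore keep the lepton momenta and their correlation with the
polarization of the $W$. It must also come with an understanding of the orders in $\alpha_s$
that it omits.

Melnikov and Petriello~\cite{MP} obtained the first such prediction at next-to-next-to-leading
order (NNLO), and found that the size of the corrections depends strongly on the cuts. An
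independent calculation followed in~\cite{Catani}. The N$^3$LO corrections are now known for the
inclusive cross section~\cite{Duhr} and, numerically, for distributions with cuts in both
$Z$~\cite{N3LOZ} and $W$~\cite{N3LOW} production. Analytic results include the
${\cal O}(\alpha_s^2)$ helicity cross sections at nonzero boson transverse momentum
$q_\perp$~\cite{helicity} and the singular terms of the N$^3$LO rapidity
distribution~\cite{DMV}. At N$^4$LO, four-loop anomalous dimensions fix logarithmically enhanced
terms~\cite{MV}. To our knowledge, no color structure of that order is available with its full
dependence on the lepton momenta.

Cuts can change the behavior of the series qualitatively. Equal thresholds on two back-to-back
objects enhance the sensitivity to soft radiation~\cite{FR}, and they make the acceptance linear
in $q_\perp$~\cite{EMST}. Using logarithmic approximations to the $q_\perp$ spectrum, Salam and
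Slade~\cite{SS} showed that this leads to factorially growing corrections, and they proposed
cuts that reduce the effect.

Exact all-order statements can be made about the highest power of the number of light flavors
$n_f$. This limit was studied for the inclusive Drell-Yan process in~\cite{BB,DMW} and for
transverse-momentum dependent parton distributions in~\cite{SV}. The work closest to ours is that
of Dasgupta~\cite{Dasgupta}, who extracted the leading power correction to the rapidity
distribution from a calculation with a massive gluon. Neither the inclusive cross section nor the
rapidity distribution has a linear renormalon. The same conclusion was reached for the spectrum
at large $q_\perp$ in an abelian model, and a general explanation was given~\cite{nolinear}.
These calculations do not impose cuts on the decay leptons.

Below we compute the leading-$n_f$ terms of the cross section of Ref.~\cite{MP} to all orders.
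The key step is a choice of three phase-space variables in which all singularities factorize,
while the lepton momenta depend on only one combination of them. The main results are the
generating function in Eq.~(\ref{borel}), its finite expansion in Eq.~(\ref{finite}), and the
large-order formula in Eq.~(\ref{asym}).

We consider $d(p_1)\,\bar u(p_2)\to e^-(l_e)\,\bar\nu(l_\nu)+X(k)$, and set $q=l_e+l_\nu$ and
$q^2=M^2$. Sums over the incoming flavors and over the two beam assignments are understood. For
$W^+$ production the roles of the charged lepton and the neutrino are exchanged. We denote by
$\sigma$ the distribution $d\sigma/dM^2$ weighted with a measurement function $J(l_e,l_\nu)$,
which we may take to be invariant under rotations about the beam. The coupling and the parton
distributions are defined in the $\msb$ scheme at a common scale $\mu$. We assume that the
distributions are smooth, including at $x=1$. We write
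\begin{equation}
\sigma=\sigma_B+\frac{\alpha_sC_F}{2\pi}\sum_{n\ge0}A^n\sigma_n+\dots,\qquad
A=-\frac{n_f\alpha_s}{6\pi},\qquad B(u)=\sum_{n\ge0}\sigma_n\frac{u^n}{n!}.
\label{series}
\end{equation}
The dots stand for the ${\cal O}(\alpha_s)$ gluon-initiated terms and for terms with fewer powers
of $n_f$. Here $n_f$ counts quark loops, cut or uncut, to which the $W$ is not attached. Sums
over CKM elements are treated as separate flavor factors.

For $n_f\alpha_s\sim1$, a quark loop with $j$ gluon legs counts as a tree-level $j$-gluon vertex.
The required diagrams are therefore those of ${\cal O}(\alpha_s)$, with quark loops inserted in
their single gluon line. If that gluon is incoming, the loops are scaleless, and the
renormalization of the coupling cancels that of the gluon distribution. Only the annihilation
channel then contributes for $n\ge1$.

We use $4-2\ep$ dimensions, and take $J$ to be smooth until the poles have been removed.
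Longitudinal terms in the gluon propagator drop out by current conservation. Each quark loop
multiplies the propagator by
\begin{equation}
\frac{A_0D(\ep)}{\ep}\left(\frac{\mu^2}{-k^2}\right)^{\ep},\qquad
D(\ep)=\frac{6e^{\gamma_E\ep}\,\Gamma(1+\ep)\Gamma^2(2-\ep)}{\Gamma(4-2\ep)}
=1+\frac53\ep+\dots,
\label{bubble}
\end{equation}
where $A_0=A\ep/(A+\ep)$ contains the bare coupling. For a chain of $n$ loops we set $u=n\ep$ and
use
\begin{equation}
\frac1{(-k^2)^{1+u}}=\frac{1}{\Gamma(1+u)\Gamma(-u)}\int_0^\infty
\frac{d\lambda^2}{(\lambda^2)^{1+u}}\,\frac1{\lambda^2-k^2}.
\label{disp}
\end{equation}
Since $J$ does not resolve the hadronic final state, the cuts through a chain add up to its
discontinuity. Both the virtual and the real corrections are thus integrals of
${\cal O}(\alpha_s)$ results for a gluon of mass $\lambda$~\cite{BBB,BB}. Endpoint singularities
are defined by analytic continuation. We set $w=u+\ep$, remove the couplings and the factors
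$A_0D/\ep$, and write the correction in units of $\alpha_sC_F/2\pi$ as
$e^{\gamma_E\ep}(\mu^2/M^2)^w\,G(\ep,w)$. It has a virtual and a real part, $G=V\sigma_B+G_R$.

The virtual correction is a form factor. The integral over $\lambda^2$ of the on-shell quark
self-energy is scaleless. In units of $\alpha_sC_F/4\pi$, the vertex diagram is
\begin{equation}
2\int d^3\xi\,\delta\Big(1-\sum_i\xi_i\Big)\left[\frac{(1-\ep)^2\,\Gamma(\ep)}{\Delta^{\ep}}
+\frac{q^2\,[\xi_3+(1-\ep)\xi_1\xi_2]\,\Gamma(1+\ep)}{\Delta^{1+\ep}}\right],\qquad
\Delta=\xi_3\lambda^2-\xi_1\xi_2q^2 .
\end{equation}
Equation~(\ref{disp}) turns $\Gamma(c)\Delta^{-c}$ into
$\xi_3^u(-\xi_1\xi_2q^2)^{-c-u}\,\Gamma(c+u)/\Gamma(1+u)$. The parameter integrals are then Euler
integrals, and the interference with the Born amplitude gives
\begin{equation}
V=2\cos\pi w\,\frac{\Gamma(1+w)\Gamma^2(1-w)}{\Gamma(2-\ep-w)}
\left[\frac{(1-\ep)(1-\ep-w)}{w\,(2-\ep-w)}-\frac{1+w-\ep}{w^2}\right].
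\label{virt}
\end{equation}

We turn to the real correction. Let $Y$ be the rapidity of the $W$, $r=q_\perp/M$ and
$m=\sqrt{1+r^2}$. We parametrize the light-cone components $k^\pm=k^0\pm k^3$ of the recoil as
$k^+=Mae^{Y}$ and $k^-=Mbe^{-Y}$. Invariants are given in units of $M^2$ from now on. Since
$k^2+r^2=ab$, we can write
\begin{equation}
k^2=v\,ab,\qquad r^2=(1-v)\,ab,\qquad a,b\ge0,\quad 0\le v\le1 .
\label{abv}
\end{equation}
The momentum fractions are $x_1=\sqrt\tau\,(m+a)e^Y$ and $x_2=\sqrt\tau\,(m+b)e^{-Y}$, where
$\tau=M^2/S$ and $\sqrt S$ is the collider energy. Let $\theta,\phi$ be the Collins-Soper
angles~\cite{CS} of the electron, and let $k_i=p_i-k$ and $t_i=k_i^2$. Then
\begin{gather}
s=2p_1\!\cdot p_2=(m+a)(m+b),\qquad t_1=-b\,d_1,\qquad t_2=-a\,d_2,\nonumber\\
d_1=m+(1-v)a,\qquad d_2=m+(1-v)b,\nonumber\\
y_1=2p_1\!\cdot l_\nu=\tfrac12(m+a)(m+\cos\theta-r\sin\theta\cos\phi),\nonumber\\
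y_2=2p_2\!\cdot l_e=\tfrac12(m+b)(m+\cos\theta+r\sin\theta\cos\phi).
\label{inv}
\end{gather}

The amplitude has the form familiar from vector boson pair production~\cite{GK}. If the Born
amplitude is normalized to $\langle p_2l_e\rangle[l_\nu p_1]$, with square $y_1y_2$, it reads
\begin{equation}
{\cal M}^\alpha=\frac{\langle p_2l_e\rangle\,[l_\nu|\slashed k_1\gamma^\alpha|p_1]}{t_1}
-\frac{\langle p_2|\gamma^\alpha\slashed k_2|l_e\rangle\,[l_\nu p_1]}{t_2}.
\end{equation}
Its square, $R=-{\cal M}^\alpha{\cal M}^*_\alpha=R_{11}+R_{22}+R_{12}$, consists of
\begin{align}
R_{11}&=\frac{2y_2}{t_1^2}\left[(t_1-k^2)(t_1+y_2)-t_1y_1\right],\qquad
R_{22}=R_{11}\big|_{1\leftrightarrow2},\nonumber\\
R_{12}&=\frac{2}{t_1t_2}\,
{\rm Tr}\big[\slashed p_1\slashed l_\nu\slashed k_1\slashed k_2\slashed l_e\slashed p_2\big]
=\frac2{t_1t_2}\left[(k^2+y_1+y_2)\,T-2s\,y_1y_2\right],
\end{align}
where $T={\rm Tr}[\slashed p_1\slashed l_\nu\slashed l_e\slashed p_2]
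=(1-t_1)y_1+(1-t_2)y_2-t_1t_2+k^2$. The trace was reduced with
$\slashed l_\nu\slashed k_1=\slashed l_\nu(\slashed l_e-\slashed p_2)$ and
$\slashed k_2\slashed l_e=(\slashed l_\nu-\slashed p_1)\slashed l_e$. Adding the three terms and
using $s+t_1+t_2=1+k^2$, we find
\begin{equation}
K\equiv\frac{ab\,R}{2s}=\frac1s\left\{\frac{(y_1+k^2)^2+(y_2+k^2)^2-k^4}{d_1d_2}
-v\left(ab-\frac{b\,y_1}{d_2}-\frac{a\,y_2}{d_1}\right)^{2}\right\}.
\label{K}
\end{equation}
This expression contains all spin correlations. It has no singularities, because
$s,d_1,d_2\ge1$. We define
\begin{equation}
F(a,b,v)={\cal N}\int dY\,\frac{d\Omega}{4\pi}\,f_d(x_1)f_{\bar u}(x_2)\,K\,J,\qquad
{\cal N}=\frac{G_F^2m_W^4|V_{ud}|^2\,\tau}{6\pi\,[(M^2-m_W^2)^2+m_W^2\Gamma_W^2]}.
\label{F}
\end{equation}
The Born cross section $\sigma_B$ is the same integral at $a=b=0$, with $K$ replaced by
$(1+\cos\theta)^2/4$. The function $F$ vanishes for $s>1/\tau$. The substitution
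$(r,\phi)\to(-r,\phi+\pi)$ is a rotation about the beam, so the angular integral is even in $r$.
For smooth $J$, $F$ is therefore smooth in $a$, $b$ and $v$.

At fixed $q$ we have $dx_1dx_2=\tau\,da\,db$, and at fixed $a,b$ we have $|dr^2|=ab\,dv$. The
extra transverse dimensions supply a factor $r^{-2\ep}/\Gamma(1-\ep)$. With the spectral weight of
Eq.~(\ref{disp}) we obtain
\begin{equation}
G_R=\frac{1}{\Gamma(1-\ep)\Gamma(1+u)\Gamma(-u)}\int_0^\infty\frac{da\,db}{(ab)^{1+w}}
\int_0^1\frac{dv}{v^{1+u}}\,(1-v)^{-\ep}\,F_\ep(a,b,v),
\label{real}
\end{equation}
where $F_\ep$ is the continuation of $F$ to $4-2\ep$ dimensions. The singularities are already
factorized, so no sector decomposition is needed at any order.

We will need $F_\ep$ at $\ep\ne0$ only on the boundaries $a=0$ and $b=0$. At $b=0$ we have
$k_1=zp_1$ with $z=1/(1+a)$. In $R_{11}$ we use
$\slashed k_1\gamma^\alpha\slashed p_1\gamma_\alpha\slashed k_1
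=-2(1-\ep)[(t_1-k^2)\slashed k_1-t_1\slashed p_1]$, and in $R_{12}$ we use
$\slashed k_1\gamma^\alpha\slashed p_1\to2zp_1^\alpha\slashed p_1$. The product $ab\,R_{22}$
vanishes. It follows that $F_\ep(a,0,v)$ is the $(4-2\ep)$-dimensional Born cross section,
evaluated with $f_d(x)\to f_d(x/z)$ and multiplied by
\begin{equation}
\kappa_\ep(z,v)=\frac{2z}{1-v(1-z)}+(1-\ep)\frac{(1-z)^2(1-v)}{[1-v(1-z)]^2}.
\label{kappa}
\end{equation}
The boundary $a=0$ is analogous, and $F_\ep(0,0,v)=2\sigma_B$. No Dirac matrix was moved through
a $W$ vertex, so Eq.~(\ref{kappa}) does not depend on the prescription for $\gamma_5$. In the
virtual correction we use an anticommuting $\gamma_5$. This respects the non-singlet Ward identity
and makes the vector and axial form factors equal.

We next combine the two contributions and construct the collinear counterterms. For a kernel
$C(z)$, let $C\otimes\sigma_B$ be the Born cross section with one parton distribution replaced by
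$\int_x^1(dz/z)\,C(z)f(x/z)$, summed over the two incoming partons. We introduce the subtracted
function
\begin{equation}
\hat F(a,b,v)=F(a,b,v)-\Theta(1-b)F(a,0,v)-\Theta(1-a)F(0,b,v)
+2\,\Theta(1-a)\Theta(1-b)\,\sigma_B .
\label{Fhat}
\end{equation}
Integrating the subtraction terms, and using
$(1-z)^{-1-w}=-\delta(1-z)/w+[(1-z)^{-1-w}]_+$, we get
\begin{equation}
\int\frac{da\,db}{(ab)^{1+w}}F_\ep=\frac{2\sigma_B}{w^2}
-\frac1w\Big(z^w\kappa_\ep\,[(1-z)^{-1-w}]_+\Big)\otimes\sigma_B
+\int\frac{da\,db}{(ab)^{1+w}}\hat F_\ep .
\label{split}
\end{equation}
The last term is regular at $w=0$. The pole of the $v$ integral at $u=0$ is canceled by
$1/\Gamma(-u)$. At $w=0$ the required integrals are
\begin{equation}
\int_0^1dv\,v^{\ep-1}(1-v)^{-\ep}\left\{\frac1{1-v(1-z)},\ \frac{1-v}{[1-v(1-z)]^2}\right\}
=\Gamma(\ep)\Gamma(1-\ep)\,z^{-\ep}\,\{1,\ 1-\ep\}.
\end{equation}
With $\bar\psi=\psi(1-\ep)-\psi(1)$, the poles in $w$ at fixed $\ep$ are
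\begin{align}
\Gamma(1-\ep)\,G_R&=\left(\frac2{w^2}-\frac{2\bar\psi}{w}\right)\sigma_B
-\frac1w\left(z^{-\ep}\left[\frac{2z}{(1-z)_+}+(1-\ep)^2(1-z)\right]\right)\otimes\sigma_B
+{\cal O}(w^0),\label{realpoles}\\
\Gamma(1-\ep)\,V&=-\frac2{w^2}-\frac2w\left[\bar\psi+\frac2{1-\ep}-\frac{1-\ep}{2-\ep}\right]
+{\cal O}(w^0).
\end{align}
The double poles cancel for every $\ep$. The kernel in Eq.~(\ref{realpoles}) integrates to
$-2\bar\psi-2/(1-\ep)+(1-\ep)/(2-\ep)$, so the single poles combine into one plus distribution.
The function
\begin{equation}
\Psi(\ep,w)=w\,e^{\gamma_E\ep}D(\ep)^{w/\ep-1}(\mu^2/M^2)^w\,G(\ep,w)
=\sum_{j\ge0}\Psi_j(\ep)\,w^j
\end{equation}
is therefore analytic at the origin, and $\Psi_0(\ep)=-P(z;-\ep)\otimes\sigma_B$, where
\begin{gather}
P(z;A)=\sum_{j\ge0}P_j(z)A^j=N(A)\left[z^A\left(\frac{2z}{1-z}+(1+A)^2(1-z)\right)\right]_+,
\label{P}\\
N(A)=\frac{\Gamma(4+2A)}{6\,\Gamma(1-A)\Gamma(1+A)\Gamma^2(2+A)}
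=1+\frac53A-\frac{A^2}3+\Big(\frac13-2\zeta_3\Big)A^3
+\Big(3\zeta_4-\frac{10}3\zeta_3-\frac13\Big)A^4+\dots\nonumber
\end{gather}

We sum the chains by the method of Ref.~\cite{PMP}. By Eq.~(\ref{bubble}), the chains with $i-1$
loops add up to the following value of $\sum_nA^n\sigma_n$ before collinear subtraction:
\begin{equation}
\frac1A\sum_{i\ge1}\frac1i\left(\frac{A}{A+\ep}\right)^{i}\Psi(\ep,i\ep)
=\frac{\Psi_0(\ep)}{A}\ln\left(1+\frac A\ep\right)
+\frac1A\sum_{j\ge1}\Psi_j(\ep)\left[A(A+\ep)\frac{\partial}{\partial A}\right]^{j-1}A .
\end{equation}
This is an identity between power series in $A$. The last sum is finite as $\ep\to0$ and
contributes $n!\,\Psi_{n+1}(0)$ to $\sigma_n$. The first term is a kernel acting on the
$(4-2\ep)$-dimensional Born cross section, and the $\msb$ counterterm removes exactly the poles of
that kernel. Its $\ep^0$ term contributes $P_{n+1}\otimes\sigma_B/(n+1)$. With
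$L=5/3+\ln(\mu^2/M^2)$, we arrive at
\begin{equation}
B(u)=-e^{uL}\left[\frac{4\pi\cot\pi u}{u(1-u)(2-u)}\,\sigma_B
+\frac{\sin\pi u}{\pi}\int_0^\infty\! da\,db\int_0^1\! dv\,\frac{F(a,b,v)}{(abv)^{1+u}}\right]
+\sum_{j\ge0}\frac{u^{j-1}}{j!}\,P_j\otimes\sigma_B .
\label{borel}
\end{equation}
Every order is thus determined by the four-dimensional function $F$ of Eq.~(\ref{F}).

To expand Eq.~(\ref{borel}) we insert Eq.~(\ref{split}) at $\ep=0$. Expanding $\kappa_0$ in powers
of $v$ and integrating term by term gives
\begin{equation}
-u\int_0^1\frac{dv}{v^{1+u}}\,\kappa_0
=\big[1+z^2-uz(1-z)\big]\Big[1-\sum_{j\ge1}u^j\,{\rm Li}_j(1-z)\Big]+u(1-z)
\equiv\sum_{j\ge0}H_j\,u^j .
\end{equation}
Explicitly, $H_0=1+z^2$, $H_1=(1+z^2)\ln z+(1-z)^2$, and
$H_j=z(1-z){\rm Li}_{j-1}(1-z)-(1+z^2){\rm Li}_j(1-z)$ for $j\ge2$. We also need the polynomials
\begin{equation}
\Pi_n(x)=\frac{d^n}{du^n}\left[e^{ux}\frac{\sin\pi u}{\pi u}\right]_{u=0}
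=\frac{{\rm Im}\,(x+i\pi)^{n+1}}{\pi(n+1)} .
\end{equation}
For $n=0,\dots,4$ they are $1$, $x$, $x^2-\pi^2/3$, $x^3-\pi^2x$ and $x^4-2\pi^2x^2+\pi^4/5$. The
coefficients in Eq.~(\ref{series}) are then
\begin{align}
\sigma_n={}&c_n\,\sigma_B+C_n\otimes\sigma_B
+\int_0^\infty\frac{da\,db}{ab}\,\Pi_n(L-\ln ab)\,\hat F(a,b,0)\nonumber\\
&-n\int_0^\infty\frac{da\,db}{ab}\int_0^1\frac{dv}{v}\,\Pi_{n-1}(L-\ln abv)
\left[\hat F(a,b,v)-\hat F(a,b,0)\right].
\label{finite}
\end{align}
The collinear kernels are
\begin{equation}
C_n(z)=\frac1{n+1}\left[\frac{1+z^2}{1-z}\,N_{n+1}+(1-z)(2N_n+N_{n-1})\right]
-\frac1{1-z}\sum_{j=0}^{n+1}\frac{n!\,H_j}{(n+1-j)!}\,
\Pi_{n+1-j}\Big(L+\ln\frac z{1-z}\Big).
\label{Cn}
\end{equation}
Here $N_j(z)$ is the coefficient of $A^j$ in $N(A)z^A$, with $N_{-1}=0$, and each
$\ln^j(1-z)/(1-z)$ is a plus distribution. The constants are generated by
\begin{equation}
\sum_nc_n\frac{u^n}{n!}=\frac{2e^{uL}}{u^2}\left[\frac{\sin\pi u}{\pi u}
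-\frac{2\pi u\cot\pi u}{(1-u)(2-u)}\right]+2\sum_{j\ge0}g_j\frac{u^{j-1}}{j!},
\label{cn}
\end{equation}
where $\sum_jg_jA^j=N(A)\,[2\psi(2+A)-2\psi(1)-(1+A)/(2+A)]$ is the coefficient of $\delta(1-z)$ in
Eq.~(\ref{P}). The first four constants are listed in Table~\ref{table1}. The N$^4$LO correction
proportional to $n_f^3$ is
\begin{equation}
\delta\sigma=-\frac{C_Fn_f^3}{432}\left(\frac{\alpha_s}{\pi}\right)^4\sigma_3 .
\end{equation}

\begin{table}[htbp]
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|}
\hline\hline
$n$ & $c_n$\\ \hline\hline
0 & $-8+6\zeta_2$\\ \hline
1 & $-\frac{127}{8}+\frac{38}{3}\zeta_2-2\zeta_3$\\ \hline
2 & $-\frac{7081}{216}+\frac{352}{9}\zeta_2-\frac{38}{9}\zeta_3+\frac{37}{3}\zeta_4$\\ \hline
3 & $-\frac{202691}{1728}+\frac{4714}{27}\zeta_2+\frac1{12}\zeta_3+\frac{1139}{12}\zeta_4
-2\zeta_2\zeta_3-\zeta_5$\\ \hline\hline
\end{tabular}
\caption{\label{table1} The constants in Eq.~(\ref{finite}) from NLO to N$^4$LO, for $\mu=M$.}
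\end{center}
\end{table}

The integrals in Eq.~(\ref{finite}) converge absolutely whenever $F$ is H\"older continuous, since
each subtracted numerator is then bounded by a positive power of every one of its integration
variables. The formula therefore extends by continuity from smooth $J$ to sharp cuts on the
leptons. Raising the order changes only the polynomial weights; the dimension of the integral
stays the same.

We have checked the calculation analytically in four ways. First, we tested the spin structure. At
$v=0$, Eq.~(\ref{K}) gives the standard result $R=2(y_1^2+y_2^2)/(t_1t_2)$. At $v=1$ the $W$ and the
virtual gluon both move along the beam, and Eq.~(\ref{K}) reduces to
$K=(1+\cos\theta)^2/2+ab\sin^2\theta$. The helicity that would produce $(1-\cos\theta)^2$ is absent,
as angular momentum conservation demands. Second, the kernel in Eq.~(\ref{P}), which we derived
from the poles of the cross section, is the known all-order large-$n_f$ splitting
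function~\cite{Gracey}.

Third, we integrated over the final state near the partonic threshold, where $s-1\simeq a+b$. The
coefficient of $\delta(1-1/s)$ is given by Eq.~(\ref{cn}) with $\sin\pi u/(\pi u)$ replaced by
$\Gamma(1-u)/[\Gamma(1+u)\Gamma(1-2u)]$. For $\mu=M$, in powers of $\alpha_s/4\pi$, this yields
\begin{equation}
C_F(8\zeta_2-16),\quad C_Fn_f\Big(\frac{127}{6}-\frac{112}{9}\zeta_2+8\zeta_3\Big),\quad
C_Fn_f^2\Big(-\frac{7081}{243}+\frac{2416}{81}\zeta_2-\frac{1264}{81}\zeta_3
+\frac{128}{27}\zeta_2^2\Big),
\end{equation}
which are the known NLO, NNLO~\cite{DY} and N$^3$LO~\cite{SVN3LO} terms.

Fourth, we let $J$ depend on $Y$ only. The angular average of Eq.~(\ref{K}),
\begin{equation}
\langle K\rangle=\frac{ab}{3s}\left[\frac{s^2+(1+k^2)^2}{t_1t_2}-2
-k^2\left(\frac1{t_1^2}+\frac1{t_2^2}\right)\right],
\end{equation}
reproduces the matrix element of Ref.~\cite{Dasgupta}. The coefficient of $ab$ in $F$ is
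$[2+2v^2+2{\cal D}_1{\cal D}_2-(1-v)({\cal D}_1+{\cal D}_2)]\sigma_B$, where
${\cal D}_i=x_i\,\partial/\partial x_i$ acts on the parton distributions. Equation~(\ref{borel})
then has the double pole $e^L(4-{\cal D}_1-{\cal D}_2)\sigma_B/(1-u)^2$. This corresponds to a term
$\frac12({\cal D}_1+{\cal D}_2-4)\,\lambda^2\ln^2\lambda^2$ for a massive gluon, as found
in~\cite{Dasgupta}.

We now apply the result to the cuts of Ref.~\cite{MP},
\begin{equation}
p_\perp^e>\rho_e\frac M2,\qquad |\eta^e|<\eta_0,\qquad E_\perp^{\rm miss}>\rho_\nu\frac M2,
\label{cuts}
\end{equation}
with $\rho_e,\rho_\nu>0$. We first keep $M$ fixed, as in the narrow width approximation. The growth
of $\sigma_n$ is set by the singularity of $B(u)$ nearest to the origin. A pole at $u=h>0$ is an
infrared renormalon associated with the power $(\Lambda_{\rm QCD}/M)^{2h}$. The last term of
Eq.~(\ref{borel}) is singular only at $u=0$, where the poles of the three terms cancel. The
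integral is analytic for ${\rm Re}\,u<0$, and the first term has poles only at the integers. It
remains to study the integral for ${\rm Re}\,u\ge0$.

Let ${\cal F}(a,b,v;r)$ be the right-hand side of Eq.~(\ref{F}) with $r$ treated as an independent
variable. The lepton momenta depend only on $r$, $Y$ and the decay angles. Hence ${\cal F}$ is
smooth in $a,b,v$ even for sharp cuts. We show below that
\begin{equation}
{\cal F}={\cal F}_0(a,b,v)+r^{2h}{\cal F}_h(a,b,v)+{\cal R},\qquad
|{\cal R}|,\ |\partial_a{\cal R}|,\ |\partial_v{\cal R}|\le{\rm const}\times r^{2h'},
\label{expand}
\end{equation}
with $0<h<h'\le1$ and with smooth ${\cal F}_0$ and ${\cal F}_h$. The boundary values of
${\cal F}_h$ at $a=0$ and $b=0$ are those of $F$, with $\sigma_B$ replaced by another Born-level
quantity $\sigma^{(h)}$.

Consider the three terms in turn. The term ${\cal F}_0$ is smooth and gives poles only at the
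integers. The integral of ${\cal R}$ over $v>1/2$ converges for ${\rm Re}\,u<h'$, because
$r^2\le ab$. For $v<1/2$ we substitute $a=a'/(1-v)$, so that $r^2=a'b$ no longer depends on $v$.
The integrand becomes $(a'bv)^{-1-u}(1-v)^u\,{\cal R}$. By Eq.~(\ref{expand}),
$(1-v)^u\,{\cal R}$ differs from its value at $v=0$ by ${\cal O}(v\,(a'b)^{h'})$. This region is
therefore also analytic for ${\rm Re}\,u<h'$, apart from a simple pole at $u=0$ that $\sin\pi u$
removes.

The middle term has the form of Eq.~(\ref{real}) with $\ep=-h$ and $w=u-h$. The only differences
are that the factor $1/\Gamma(1-\ep)$ is absent and that $\kappa_0$ replaces $\kappa_\ep$. Its poles
can thus be read off from Eq.~(\ref{realpoles}), with one factor of $1-\ep$ dropped. Up to a
function analytic in the disk $|u|<h'$,
\begin{gather}
B(u)=e^{uL}\left[\frac{2\sigma^{(h)}}{(h-u)^2}+\frac{Q_h\otimes\sigma^{(h)}}{h-u}\right],\nonumber\\
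Q_h(z)=z^h\left[\frac{2z}{(1-z)_+}+(1+h)(1-z)\right]+\big[\psi(1+h)-\psi(1)\big]\,\delta(1-z).
\end{gather}
Cauchy's estimate then gives, for any $u_0$ with $h<u_0<h'$,
\begin{equation}
\sigma_n=\frac{n!\,e^{hL}}{h^{n+1}}\left[2\left(\frac{n+1}{h}-L\right)\sigma^{(h)}
+Q_h\otimes\sigma^{(h)}\right]+{\cal O}\left(\frac{n!}{u_0^{\,n}}\right).
\label{asym}
\end{equation}

To establish Eq.~(\ref{expand}) we use the exact relations
\begin{equation}
\left(\frac{2p_\perp^{e,\nu}}{M}\right)^2=(m\pm r\sin\theta\cos\phi)^2-\cos^2\theta,\qquad
\tanh(\eta^e-Y)=\frac{\cos\theta}{m+r\sin\theta\cos\phi}.
\label{lept}
\end{equation}
We integrate over $\eta^e$ instead of $Y$. The Jacobian is one, the change of variables is smooth
where $p_\perp^e>0$, and the pseudorapidity cut becomes independent of $r$. For small $r$ the other
two cuts are lower limits on $\sin\theta$ that are analytic in $r$,
\begin{equation}
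\sin\theta>\rho_e-r\cos\phi+{\cal O}(r^2),\qquad \sin\theta>\rho_\nu+r\cos\phi+{\cal O}(r^2).
\label{limits}
\end{equation}
The integrand is smooth in all variables, and the region of integration does not depend on
$a,b,v$. Each estimate below therefore also holds for the derivatives in Eq.~(\ref{expand}). We
distinguish four cases, which are collected in Table~\ref{table2}.

(i) If $\rho_e\ne\rho_\nu$ and both are below one, only the higher threshold matters at small $r$.
Then ${\cal F}$ is smooth and even in $r$ near $r=0$, so that ${\cal F}_h=0$ and $h'=1$. The function
$B(u)$ is analytic for $|u|<1$. The radius is exactly one, since the first term of
Eq.~(\ref{borel}) has a pole at $u=-1$. This case agrees with the general argument
of~\cite{nolinear}, and with the quadratic acceptance of staggered cuts discussed in~\cite{SS}.

(ii) If $\rho_e=\rho_\nu=\rho<1$, the neutrino is the softer lepton exactly when $\cos\phi>0$. Each
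half of the $\phi$ range gives a smooth function of $r$, with the limit
$\sin\theta>\rho+r|\cos\phi|+{\cal O}(r^2)$. The linear term of the integrand is proportional to
$\cos\phi$ and averages to zero, while the shift of the limit averages to $2r/\pi$. Hence
${\cal F}_{1/2}=(2/\pi)\,\partial{\cal F}_0/\partial\rho$, and
\begin{equation}
h=\frac12,\qquad h'=1,\qquad \sigma^{(1/2)}=\frac2\pi\,\frac{\partial\sigma_B}{\partial\rho}<0 .
\label{linear}
\end{equation}
The cross section has a linear renormalon. Its strength is the slope of the Born cross section
with respect to the common threshold.

(iii) If $\rho_e=1>\rho_\nu$, the electron cut sits on the Jacobian peak and $\sigma_B=0$. By
Eq.~(\ref{lept}), the accepted region at small $r$ is $\cos^2\theta<2r\cos\phi+{\cal O}(r^2)$, and
the missing energy cut is satisfied there. This region covers a fraction
\begin{equation}
\int_{-\pi/2}^{\pi/2}\frac{d\phi}{2\pi}\sqrt{2r\cos\phi}+{\cal O}(r^{3/2})
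=\frac{\Gamma(3/4)}{\sqrt{2\pi}\,\Gamma(5/4)}\,\sqrt r+{\cal O}(r^{3/2})
\end{equation}
of the solid angle. It is symmetric under $\cos\theta\to-\cos\theta$. Replacing the integrand by its
value at $r=\cos\theta=0$ therefore also causes an error of ${\cal O}(r^{3/2})$. We obtain
\begin{equation}
h=\frac14,\qquad h'=\frac34,\qquad
\sigma^{(1/4)}=\sqrt{\frac2\pi}\,\frac{\Gamma(3/4)}{\Gamma(5/4)}\,
\frac{d\sigma_B}{d\cos\theta}\bigg|_{\cos\theta=0}>0,
\end{equation}
where only the pseudorapidity cut is applied to the Born distribution. This renormalon is
associated with the power $\sqrt{\Lambda_{\rm QCD}/M}$.

(iv) If $\rho_e>1$, then ${\cal F}$ vanishes below some positive value of $r$, and the $a$ and $b$
integrals converge for all $u$. After the substitution $a=a'/(1-v)$ the integrand is smooth near
$v=0$. The $v$ integral has only simple poles at the non-negative integers, and $\sin\pi u$ cancels
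them. The function $B(u)$ is entire.

\begin{table}[htbp]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline\hline
Cuts & $p_\perp^{e,\rm min}$ & Nearest singularity of $B(u)$ & Growth of $|\sigma_n|/n!$\\ \hline\hline
$\rho_e\ne\rho_\nu$, both $<1$ & 30, 40 GeV & $|u|=1$ & subexponential\\ \hline
$\rho_e=\rho_\nu<1$ & 20 GeV & double pole at $u=1/2$ & $n\,2^n$\\ \hline
$\rho_e=1>\rho_\nu$ & $m_W/2$ & double pole at $u=1/4$ & $n\,4^n$\\ \hline
$\rho_e>1$ & 50 GeV & none & none\\ \hline\hline
\end{tabular}
\caption{\label{table2} Large-order behavior of the leading-$n_f$ terms for $M=m_W$. The second
column gives examples with $E_\perp^{\rm miss}>20$ GeV.}
\end{center}
\end{table}

The 40 GeV cut of Ref.~\cite{MP} belongs to case (i), but only just: the expansion in $r$ applies
for $q_\perp$ below about $m_W-80~{\rm GeV}\approx0.4$ GeV. This is smaller than the $W$ width,
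which must then be included. To include it, we integrate Eq.~(\ref{borel}) over $M$ with a smooth
weight that vanishes near $M=0$, keeping the thresholds fixed in GeV. By Eq.~(\ref{lept}), each
transverse momentum cut is now a lower limit on $M$ that is smooth in $r$. For unequal thresholds
the argument of case (i) applies wherever they lie, and the pole at $u=1/4$ disappears. For equal
thresholds the argument of case (ii) applies. The linear renormalon therefore survives the
integration over the line shape.

A rough estimate shows the size of the effect. Take $\rho=1/2$, $\mu=M$, and model distributions
$f(x)\propto1/x$, ignoring the endpoint $x=1$. Then
$\sigma_B\propto\sqrt{1-\rho^2}\,(4-\rho^2)$, so that $\sigma^{(1/2)}=-28\sigma_B/(15\pi)$. Also
$\int_0^1Q_{1/2}\,dz=2\ln2-44/15$. The pole term in Eq.~(\ref{asym}) becomes
$-2.7\times2^n\,n!\,(4n-2.4)\,\sigma_B$. For $\alpha_s=0.12$ and $n_f=5$ it contributes about
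$10^{-3}\sigma_B$ at N$^4$LO. If $-2n_f/3$ is replaced by the full coefficient $\beta_0=23/3$, the
terms with $n\ge1$ never fall much below $1\%$ of $\sigma_B$.

This last replacement is a model, and we do not regard the number as a prediction for full QCD.
The other color structures contain the Sudakov logarithms studied in~\cite{SS}, which bring their
own factorial growth. When resummed, they suppress the region of small $q_\perp$. Our result
therefore does not imply a physical correction of order $\Lambda_{\rm QCD}/m_W$. It does show
exactly, and without a logarithmic approximation, that the absence of a linear renormalon in the
leading-$n_f$ series~\cite{BB,Dasgupta} does not extend to equal cuts. It also shows that
separating the two thresholds restores this property.

To summarize, we have obtained the leading-$n_f$ part of the fully differential $W$ production
cross section at every order in $\alpha_s$, including its $C_Fn_f^3$ term at N$^4$LO. Each order is
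a finite integral of one four-dimensional matrix element, supplemented by explicit collinear
kernels, and can be evaluated for any infrared-safe lepton cuts. For the standard cuts we located
the nearest renormalons, and computed the residues of those that the cuts create. The same
formulas apply to the non-singlet part of $Z$ production, after summing over chiralities with the
appropriate couplings, and to $p\bar p$ collisions. A complete N$^4$LO prediction still requires
the terms with fewer powers of $n_f$, among them the gluon-initiated channels.

\end{document}
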